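\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\aug}{\mathfrak a}
\newcommand{\uf}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{On the Superstability of Relatively Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the varieties of groups whose free groups of infinite rank are superstable. They are exactly the nilpotent varieties of finite exponent, and for these the theory is $\omega$-stable. The same condition is equivalent to the $\aleph_1$-homogeneity of the uncountable free groups of the variety, and to the failure of the construction principle. This settles, for varieties of groups, questions raised in \cite{HPQ}.
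\end{abstract}

\section{Introduction}
Sklinos \cite{Skl} showed that uncountable free groups are not $\aleph_1$-homogeneous. His proof starts from the sequence $e_1e_2^2,e_2e_3^2,\ldots$, which has the same type as a basis. The element $e_1$ depends on infinitely many of its terms, whereas an element of a free group involves only finitely many members of a true basis. Belegradek \cite{Bel} extended the result to torsion-free, residually finite, relatively free groups. Carolillo and Paolini \cite{CP} deduced non homogeneity from the construction principle of Eklof, Mekler and Shelah (see \cite{EM,Mek,MS}). In this way they covered all torsion-free varieties, and all varieties containing a finite non nilpotent group.

Hyttinen, Paolini and Quadrellaro \cite{HPQ} ask when the free objects of infinite rank in a variety are superstable, and how this is related to the construction principle \cite[Question 1.5]{HPQ}. They prove that a strong form of the principle rules out superstability. Absolutely free groups are not superstable \cite{Poi}. On the positive side, the free groups in an abelian variety of finite exponent are $\omega$-stable, and Baudisch \cite{Bau} proved $\omega$-stability for the free nilpotent groups of exponent $p^k$ and class less than $p$. We give a complete answer for varieties of groups.

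\begin{theorem}\label{Main}
Let $\V$ be a non trivial variety of groups, and let $T_\V$ be the theory of its free groups of infinite rank. The following are equivalent.
\begin{itemize}
\item[(i)] $\V$ is nilpotent and has finite exponent.
\item[(ii)] $T_\V$ is $\omega$-stable.
\item[(iii)] $T_\V$ is superstable.
\item[(iv)] Some (equivalently, every) uncountable $\V$-free group is $\aleph_1$-homogeneous.
\item[(v)] The construction principle fails in $\V$.
\end{itemize}
If these conditions fail, then $\V$ satisfies $\mathrm{CP}_n$ for every $n\geq 1$.
\end{theorem}

In section \ref{Neg} we run Sklinos' argument with commutators in place of squares. It then applies to every non nilpotent variety, with no assumption on its finite groups. The rest of the paper shows that nothing else obstructs superstability or homogeneity. In sections \ref{Poly} and \ref{Stab} we prove that (i) implies (ii), for arbitrary laws and with no restriction on the class. Homogeneity is deduced in section \ref{Homog}. We do not treat varieties of other algebras.

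The proof of $\omega$-stability regards a group element as a polynomial function on a space of homomorphisms, and rests on a theorem of Kaufman and Lovett \cite{KL} on biased polynomials. The regularization of polynomials that we use goes back to Green and Tao \cite{GT}. The idea that an ultrapower of a polynomial algebra is free on its indecomposable elements is due to Erman, Sam and Snowden \cite{ESS}. Related finiteness theorems for polynomial functors over finite fields are proved in \cite{BDR}. For basic model theory we refer to \cite{Mar}, and for varieties to \cite{Neu}.

\subsection{Relatively Free Groups}
Fix a non trivial variety $\V$. The words \emph{free}, \emph{basis} and \emph{free product} are always meant in $\V$, and $F_\kappa$ is the free group of rank $\kappa$. A \emph{free factor} is a subgroup generated by part of a basis. Permutations of a basis induce automorphisms, so a free factor of infinite rank is an elementary subgroup. Thus $T_\V$ is well defined.

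A structure is \emph{$\aleph_1$-homogeneous} if, whenever two countable tuples $\bar a,\bar b$ have the same type, for every $x$ there is $y$ with $tp(\bar a,x)=tp(\bar b,y)$. The next definition is taken from \cite{MS}.

\begin{definition}
$\V$ satisfies $\mathrm{CP}_n$ if there are countably generated free groups $H\leq P\leq L=P*F_\omega$, and a basis of $H$ partitioned into $n$ infinite blocks, such that
\begin{itemize}
\item[(i)] every subset of this basis which meets some block in a finite set generates a free factor of $L$;
\item[(ii)] $H$ is not a free factor of $L$.
\end{itemize}
The \emph{construction principle} is $\mathrm{CP}_1$.
\end{definition}

We call $\V$ a \emph{nilpotent $p$-variety} if it is nilpotent and its exponent is a power of the prime $p$. In that case we put $\Phi(F)=F^p[F,F]$ and $\bar F=F/\Phi(F)$. We write $\bar\varphi$ for the linear map induced on $\bar F$ by an endomorphism $\varphi$. The following is standard.

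\begin{fact}\label{Frattini}
\begin{itemize}
\item[(i)] If $\V$ is nilpotent of finite exponent, then $F_\kappa$ is the direct product of its finitely many Sylow subgroups. Each of them is free of rank $\kappa$ in a nilpotent $p$-variety.
\item[(ii)] Let $F$ be free in a nilpotent $p$-variety. If $F$ has finite rank, then it is finite. A family in $F$ is a basis iff its image is a basis of $\bar F$. In particular, retracts of $F$ are free factors.
\end{itemize}
\end{fact}

\section{Non superstability}\label{Neg}
In this section $\V$ is \emph{not} nilpotent of finite exponent. If $\V$ is not nilpotent, let $v(x,y)=[x,y]$. Otherwise $\V$ contains $\mathbb Z$, and we let $v(x,y)=x^2$, as in \cite{Skl}. Let $\theta_n(x_1;b_1,y_1,\ldots,b_n,y_n)$ be the formula
$$\exists x_2\ldots\exists x_{n+1}\ \bigwedge_{i\leq n} x_i=b_i\,v(x_{i+1},y_i).$$
Every instance of $\theta_n$ has a solution, and $\theta_{n+1}$ implies $\theta_n$.

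\begin{lemma}\label{Incons}
Let $b_1,y_1,\ldots,b_n,y_n,b',y'$ be distinct members of a basis of a free group. Then no element satisfies both
$$\theta_n(x;b_1,y_1,\ldots,b_n,y_n)\quad\text{and}\quad\theta_n(x;b_1,y_1,\ldots,b_{n-1},y_{n-1},b',y').$$
\end{lemma}
\begin{proof}
Suppose that $x$ satisfies both. If $v=[x,y]$, let $\pi$ be the endomorphism which fixes $b_n,y_1,\ldots,y_{n-1}$ and kills all other members of the basis. Applied to the first system of equations, it gives $\pi(x_n)=b_n$, and hence $\pi(x)=[b_n,y_{n-1},\ldots,y_1]$. Applied to the second, it gives $\pi(x)=1$. So this commutator is a law, and $\V$ is nilpotent, a contradiction.

If $v=x^2$, let $\pi$ be the homomorphism to $\mathbb Z$ which counts the exponent of $b_n$. Modulo $2^n$, the first system gives $\pi(x)\equiv 2^{n-1}$ and the second gives $\pi(x)\equiv 0$.
\end{proof}

\begin{corollary}\label{Omit}
Let $b_1,y_1,b_2,y_2,\ldots$ be distinct members of a basis of a free group. Then no element satisfies $\theta_n(x;b_1,y_1,\ldots,b_n,y_n)$ for all $n$.
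\end{corollary}
\begin{proof}
Given such an $x$, choose $n$ such that $x$ involves none of $b_n,y_n,b_{n+1},y_{n+1}$. The automorphism which exchanges $(b_n,y_n)$ with $(b_{n+1},y_{n+1})$ fixes $x$. This contradicts Lemma \ref{Incons}.
\end{proof}

\begin{proposition}\label{NotSuper}
$T_\V$ is not superstable.
\end{proposition}
\begin{proof}
Let $\lambda>2^{\aleph_0}$ have countable cofinality. Take a basis of $F_\lambda$ of the form $\{b_\eta,y_\eta:\eta\in\lambda^{<\omega}\}$. For $\nu\in\lambda^\omega$, the set
$$\{\theta_n(x;b_{\nu|1},y_{\nu|1},\ldots,b_{\nu|n},y_{\nu|n}):n\geq1\}$$
is finitely satisfiable. By Lemma \ref{Incons}, distinct $\nu$ give contradictory sets. So there are $\lambda^{\aleph_0}>\lambda$ types over a set of size $\lambda$.
\end{proof}

We now build the analogue of Sklinos' sequence.

\begin{proposition}\label{CPn}
$\V$ satisfies $\mathrm{CP}_n$ for every $n\geq1$, and $F_\kappa$ is not $\aleph_1$-homogeneous for any infinite $\kappa$.
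\end{proposition}
\begin{proof}
Let $P$ be the group of $\V$ with generators $e_i,b_i^k,y_i^k$ ($i\geq1$, $1\leq k\leq n$) and relations
$$e_i=b_i^1\cdots b_i^n\;v(e_{i+1},\,y_i^1\cdots y_i^n).$$
Fix $k$ and $m$. Use the relations to eliminate $b_i^k$ for all $i>m$, and then $e_m,\ldots,e_1$. No relations remain, so the remaining generators form a basis $X_{k,m}$ of $P$.

Let $Y$ consist of all the $b_i^k$ and $y_i^k$, partitioned into blocks according to $k$. A subset of $Y$ which meets the $k$-th block in a finite set lies in some $X_{k,m}$. Thus $Y$ is a basis of $H=\langle Y\rangle$, and the first condition of $\mathrm{CP}_n$ holds. If $H$ were a free factor of $P*F_\omega$, there would be a retraction onto $H$. Compose it with the endomorphism of $H$ which kills the blocks $k\geq2$. The image of $e_1$ then satisfies $\theta_m(x;b_1^1,y_1^1,\ldots,b_m^1,y_m^1)$ in $H$ for all $m$, against Corollary \ref{Omit}.

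Now take $n=1$, and regard $P$ as a free factor of $F_\kappa$. Every finite part of $Y$ extends to a basis of $F_\kappa$. So $Y$ has the same type as a sequence $Y'$ of distinct members of one basis. By Corollary \ref{Omit}, there is no $x$ with $tp(Y',x)=tp(Y,e_1)$.
\end{proof}

\section{Polynomial functions}\label{Poly}
In this section and the next, $\V$ is a nilpotent $p$-variety. We write $F$ for the free group on $e_1,e_2,\ldots$, and $F_n=\langle e_1,\ldots,e_n\rangle$.

Let $H$ be a finite $p$-group, let $\aug$ be the augmentation ideal of $\Fp H$, and put $\Delta_k(H)=\{h\in H:h-1\in\aug^k\}$. A function $H\to\Fp$ has \emph{degree at most $d$} if its linear extension vanishes on $\aug^{d+1}$. We recall the following from \cite{Jen} and \cite[Chapters 11, 12]{DDMS}.

\begin{fact}[Jennings, Lazard]\label{Jennings}
\begin{itemize}
\item[(i)] $\Delta_k(H)=\prod_{ip^j\geq k}\gamma_i(H)^{p^j}$.
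\item[(ii)] There are $g_1,\ldots,g_r\in H$ and integers $w_i\geq1$ with the following properties. Each element of $H$ is uniquely $g_1^{t_1}\cdots g_r^{t_r}$ with $0\leq t_i<p$. For each $k$, the products $(g_1-1)^{\alpha_1}\cdots(g_r-1)^{\alpha_r}$ with $0\leq\alpha_i<p$ and $\sum w_i\alpha_i\geq k$ form a basis of $\aug^k$.
\end{itemize}
\end{fact}

By (i), we can fix $c\geq1$ such that $\Delta_{c+1}(F_n)=1$ for all $n$. The basis dual to the one in (ii) consists of the functions $\prod_i\binom{t_i}{\alpha_i}$. So the functions of degree at most $d$ are the polynomials in the $t_i$ of weighted degree at most $d$, where $t_i$ has weight $w_i$. In particular, degrees are subadditive under products.

The \emph{bias} of an $\Fp$-valued function $f$ on a finite set is the absolute value of the average of $\exp(2\pi\sqrt{-1}\,f/p)$.

\begin{theorem}[Kaufman--Lovett \cite{KL}]
For all $p$, $d$ and $\delta>0$ there is $s$ with the following property. If $f:\Fp^r\to\Fp$ is a polynomial of degree at most $d$ and bias at least $\delta$, then there are $a_1,\ldots,a_s\in\Fp^r$ and $\Gamma:\Fp^s\to\Fp$ such that
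$$f(t)=\Gamma\big(f(t+a_1)-f(t),\ldots,f(t+a_s)-f(t)\big).$$
\end{theorem}

The ordinary degree is at most the weighted degree, and passing to $f(t+a)-f(t)$ lowers the weighted degree. So we get the following.

\begin{corollary}\label{Bias}
Let $d\geq1$. A function of degree at most $d$ and bias at least $\delta$ on a finite $p$-group is a function of $s(p,d,\delta)$ functions of degree at most $d-1$.
\end{corollary}

We need to use all the groups $F_n$ at once. From now on $U$ ranges over the groups $F_n$, $n\geq0$. A \emph{functor} $D$ is a contravariant functor from these groups, with all homomorphisms, to $\Fp$-vector spaces. A homomorphism $\varphi:U\to U'$ acts by $\varphi^*:D(U')\to D(U)$. A \emph{map} of functors is a natural linear transformation.

For $I\subseteq\{1,\ldots,n\}$, let $\varepsilon_I$ be the endomorphism of $F_n$ which fixes $e_i$ for $i\in I$ and kills the other generators. The $\varepsilon_I^*$ are commuting idempotents, with $\varepsilon_I^*\varepsilon_J^*=\varepsilon_{I\cap J}^*$. They split $D(F_n)$ as $\bigoplus_J D(F_n)_J$, where $\varepsilon_I^*$ is the identity on $D(F_n)_J$ if $J\subseteq I$, and is zero on it otherwise.

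\begin{definition}
$D$ has \emph{degree at most $d$} if $D(F_n)_J=0$ whenever $|J|>d$. It is \emph{finite} if it is finitely generated and has degree at most $d$ for some $d$.
\end{definition}

This is the usual notion of degree of Eilenberg and Mac Lane. It does not increase in subfunctors or quotients.

\begin{lemma}\label{Functors}
Let $D,D'$ have degree at most $d$.
\begin{itemize}
\item[(i)] $D$ is generated by $D(F_d)$. An element of $D(U)$ is zero if all its pullbacks to $F_d$ are zero.
\item[(ii)] Every $\End(F_d)$-equivariant linear map $h:D(F_d)\to D'(F_d)$ extends uniquely to a map $D\to D'$.
\item[(iii)] If $D$ is finite, then its values have finite dimension and its subfunctors are finite. Moreover, $D$ has degree at most $k$ iff $\dim D(F_n)=O(n^k)$.
\end{itemize}
\end{lemma}
\begin{proof}
The projection onto $D(F_n)_J$ is $\sum_{I\subseteq J}(-1)^{|J\setminus I|}\varepsilon_I^*$, and $\varepsilon_I$ factors through $F_d$ when $|I|\leq d$. This gives (i). For (ii), send $\sum\varphi_l^*f_l$ to $\sum\varphi_l^*h(f_l)$, where $f_l\in D(F_d)$. If the first sum is zero, then all pullbacks of the second to $F_d$ are zero, so this is well defined. For (iii), note that the sets $\Hom(U,U')$ are finite, and that $\dim D(F_n)=\sum_k\binom nk\dim D(F_k)_{\{1,\ldots,k\}}$.
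\end{proof}

Let $C(U)$ be the algebra of those functions $\Hom(F,U)\to\Fp$ which depend only on the restriction to some $F_n$. Such a function is a function on the finite $p$-group $\Hom(F_n,U)=U^n$. Its degree and its bias do not depend on the choice of $n$. Let $C_d(U)$ consist of the functions of degree at most $d$. With $\varphi^*f(\psi)=f(\varphi\psi)$, both $C$ and $C_d$ are functors.

Fix a non principal ultrafilter $\uf$ on $\omega$, and put
$$G=F^\uf,\qquad\Psi(U)=\Hom(F,U)^\uf,\qquad B_d(U)=C_d(U)^\uf,\qquad B=\bigcup_dB_d.$$
Each $\psi\in\Psi(U)$ is a homomorphism $G\to U$, and $B(U)$ is an algebra of functions $\Psi(U)\to\Fp$. The functor $B_0$ consists of the constants. We embed $F$ in $G$, and $C$ in $B$, diagonally.

\begin{lemma}\label{Degree}
$C_d$ is the largest subfunctor of $C$ of degree at most $d$, and $B_d$ is the largest such subfunctor of $B$.
\end{lemma}
\begin{proof}
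Let $U=F_m$. The group $U^n$ is generated by the elements with some $e_j$ in one coordinate and $1$ elsewhere. Call $j$ the colour of such a generator. The algebra $\Fp[U^n]$ is spanned by products $(h_1-1)\cdots(h_k-1)$ with the $h_i$ generators. If $J$ is the set of colours in a product, then $\varepsilon_I$ fixes the product when $J\subseteq I$ and kills it otherwise. Since the product lies in $\aug^{|J|}$, we get $C_d(U)_J=0$ for $|J|>d$. By \L o\'s' theorem the same holds for $B_d$.

Conversely, let $f\in C(U)$ lie in a subfunctor of degree at most $d$. Let $U'$ be the free product of copies $U^{(0)},\ldots,U^{(d+1)}$ of $U$. Let $\nabla:U'\to U$ be the identity on each copy, and let $\eta_k$ be the endomorphism of $U'$ which kills $U^{(k)}$ and fixes the other copies. A set of at most $d$ generators misses one of $U^{(1)},\ldots,U^{(d+1)}$, so
$$(1-\eta_1^*)\cdots(1-\eta_{d+1}^*)\nabla^*f=0.$$
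Given $\psi_0,\ldots,\psi_{d+1}\in U^n$, evaluate this at $\psi_0^{(0)}\cdots\psi_{d+1}^{(d+1)}\in(U')^n$. We find that $f$ vanishes on $\psi_0(\psi_1-1)\cdots(\psi_{d+1}-1)$, and these elements span $\aug^{d+1}$. The displayed identity passes to the components of an element of $B(U)$, so the argument also applies to $B$.
\end{proof}

For a subfunctor $D\subseteq B$ we write $D_k=D\cap B_k$. By the lemma, every map $D\to B$ sends $D_k$ into $B_k$.

A linear functional $b$ on $D(F_n)$ defines a map $j_b:D\to C$, by
$$j_b(f)(\psi)=b\big((\psi|_{F_n})^*f\big).$$

\begin{lemma}\label{Yoneda}
\begin{itemize}
\item[(i)] Let $D$ be finite. Every map $D\to C$ has the form $j_b$. Every map $D\to B$ has the form $f\mapsto(j_{b_i}(f))_{i<\omega}$, for suitable functionals $b_i$ on spaces $D(F_{n_i})$.
\item[(ii)] Let $K\subseteq D\subseteq B$, with $D/K$ finite. Every map $K\to B$ extends to a map $D\to B$, and every map $K\to C$ extends to a map $D\to C$.
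\end{itemize}
\end{lemma}
\begin{proof}
(i) The image of a map $j:D\to C$ is finitely generated, so all its members depend only on the restriction to one $F_n$. Let $b(f)$ be the value of $j(f)$ at a retraction $F\to F_n$. Then $j=j_b$ by naturality.

Now let $j:D\to B$, where $D$ has degree at most $d$. Represent $j$ at $F_d$ by linear maps $h_i:D(F_d)\to C_d(F_d)$. Equivariance under $\End(F_d)$ is a finite set of conditions, so almost all $h_i$ are equivariant. By Lemma \ref{Functors} these extend to maps $j_{b_i}$. Their ultraproduct agrees with $j$ at $F_d$, and hence everywhere.

(ii) Write $D=K+E$ with $E$ finite. It is enough to extend the map from $K\cap E$ to $E$. By (i), this amounts to extending linear functionals.
\end{proof}

\section{Stability}\label{Stab}
For $D\subseteq B$, let $[D](U)$ be the subalgebra of $B(U)$ generated by $D(U)$. It consists of all functions of finitely many members of $D(U)$. A map $j:D\to B$ is a \emph{morphism} if it extends to algebra homomorphisms $[D](U)\to B(U)$. It is an \emph{embedding} if these are injective. We denote the extension by $j$ as well.

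In other words, $j$ is a morphism if, for all $f_1,\ldots,f_r\in D(U)$, every value of the tuple $(jf_1,\ldots,jf_r)$ on $\Psi(U)$ is a value of $(f_1,\ldots,f_r)$. It is an embedding if the two tuples always have the same set of values.

For $k\geq1$, put $R_k=B_k\cap[B_{k-1}]$. This is a subfunctor of $B_k$ which contains $B_{k-1}$.

\begin{definition}
A subfunctor $D\subseteq B$ is \emph{closed} if it contains $B_0$ and $D\cap R_k\subseteq[D_{k-1}]$ for all $k\geq1$.

A \emph{coordinate system} of $D(U)$ is a union, over $k\geq1$, of subsets of $D_k(U)$ which lift bases of $D_k(U)/(D\cap R_k)(U)$.
\end{definition}

\begin{lemma}\label{Coord}
Any $r$ distinct members of a coordinate system jointly take all values in $\Fp^r$. If $D$ is closed, then a coordinate system of $D(U)$ generates $[D](U)$.
\end{lemma}
\begin{proof}
A non trivial linear combination $f=(f_i)$ of the given members lies in $B_k\setminus R_k$ for some $k\geq1$. If the bias of $f_i$ had a positive limit along $\uf$, then Corollary \ref{Bias} would give $f\in R_k$. So the limit is zero. By Fourier inversion, each element of $\Fp^r$ is taken with probability tending to $p^{-r}$, and in particular it is taken. The second statement follows by induction on $k$.
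\end{proof}

Thus, for closed $D$, any assignment of elements of $B(U)$ to a coordinate system extends uniquely to an algebra homomorphism on $[D](U)$. If $D\subseteq D'$, then a coordinate system of $D(U)$ extends to one of $D'(U)$.

The constants $B_0$ and the whole of $B$ are closed, and so is the union of a chain of closed subfunctors. By \L o\'s' theorem, $C$ is closed.

\begin{lemma}\label{Hull}
Let $N\subseteq M$ be closed, and let $E\subseteq M_d$ be finite. Then there is a finite $E'$, with $E\subseteq E'\subseteq M_d$, such that $N+E'$ is closed.
\end{lemma}
\begin{proof}
For $k>d$ we have $(N+E)\cap R_k=(N\cap R_k)+E$, so $N+E$ satisfies the closure condition at $k$. Suppose that it satisfies the condition at all levels above $k$. The functor $((N+E)\cap R_k)/(N\cap R_k)$ embeds in $(N+E)/N$, so it is finite. Choose finitely many elements representing generators. They are functions of finitely many members of $M_{k-1}$, which generate a finite $E''\subseteq M_{k-1}$. For $l\geq k$ we have
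$$(N+E+E'')\cap R_l=((N+E)\cap R_l)+E''.$$
So $N+E+E''$ satisfies the condition at all levels $l\geq k$. Continue down to $k=1$.
\end{proof}

The next two lemmas will give us a back-and-forth system.

\begin{lemma}\label{Extend}
Let $D\subseteq D'$ be closed, with $D'/D$ finite, and let $j:D\to B$ be a morphism.
\begin{itemize}
\item[(i)] $j$ extends to a morphism on $D'$. If $j$ takes values in $C$, then the extension can be chosen with values in $C$.
\item[(ii)] If $D'$ is finite and $j$ is an embedding, then the extension can be chosen to be an embedding.
\end{itemize}
\end{lemma}
\begin{proof}
The functors $D+D'_k$ are closed, and they increase from $D$ to $D'$ in finitely many steps. So we may assume that $D'_{k-1}\subseteq D$ and $D'=D+D'_k$. Put $K=D+(D'\cap R_k)$. Then $K\subseteq[D]$, so $j$ is already defined on $K$. For each $U$, choose $f_1,\ldots,f_r\in D'_k(U)$ lifting a basis of $(D'/K)(U)$. These extend a coordinate system of $D(U)$ to one of $D'(U)$.

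(i) By Lemma \ref{Yoneda}, $j|_K$ extends to a map $j'$ on $D'$, with values in $C$ if $j$ has values in $C$. By Lemma \ref{Coord}, there is an algebra homomorphism on $[D'](U)$ which extends $j$ and sends each $f_l$ to $j'f_l$. It agrees with $j'$ on $D'(U)$, so $j'$ is a morphism.

(ii) Represent $j'$ by maps $j_{b_i}$, whose values depend only on $\psi|_{F_{n_i}}$. Fix $i$. For each $m\leq i$ and each functional $\lambda$ on $(D'/K)(F_m)$, reserve a block of $m$ generators beyond $e_{n_i}$, all blocks being disjoint. Let $h_i:D'/K\to C$ be the sum of the maps $j_\lambda$, each written in the generators of its own block. We have $(D'/K)(F_0)=0$, so a summand vanishes at $\psi$ if $\psi$ is trivial on its block.

Let $h:D'/K\to B$ be the ultraproduct of the $h_i$. As in (i), $j'+h$ is a morphism extending $j$. Take $U=F_m$, $\psi\in\Psi(U)$, and a functional $\lambda$ on $(D'/K)(U)$. Redefine $\psi$ so that it sends the block of $\lambda$ to the basis of $U$ and kills the other blocks. This changes none of the values $j'(f)(\psi)$, and it gives $h(f)(\psi)=\lambda(f)$. So the images of $f_1,\ldots,f_r$ under $j'+h$ take all values, independently of the values of $j(K(U))$. Hence $j'+h$ is an embedding.
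\end{proof}

\begin{lemma}\label{Image}
If $D$ is finite and closed, and $j:D\to B$ is an embedding, then $jD$ is closed.
\end{lemma}
\begin{proof}
Lemma \ref{Degree}, applied to $j$ and its inverse, gives $(jD)_k=j(D_k)$. We show by induction on $k$ that $jD_k$ is closed. This is clear for $k=0$. For the inductive step, put
$$K_0=D\cap R_k,\qquad K=D_k\cap j^{-1}(R_k).$$
Since $K_0\subseteq[D_{k-1}]$, we have $K_0\subseteq K$, and it is enough to prove equality. As $K$ is finite, Lemma \ref{Hull} gives a finite closed $E\subseteq B_{k-1}$ which contains $jD_{k-1}$ and satisfies $jK\subseteq[E]$.

\medskip\noindent
\textit{Claim.} $K/K_0$ has degree at most $k-1$.\\
\textit{Proof.} Lifts of a basis of $(K/K_0)(U)$ are part of a coordinate system, so they jointly take all values. The same is true of their images under $j$, which are functions of $E(U)$. Therefore $\dim(K/K_0)(U)\leq\dim E(U)$, and Lemma \ref{Functors}(iii) applies.

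\medskip
By Lemma \ref{Extend}, the inverse of $j$ on $jD_{k-1}$ extends to a morphism $\ell:E\to B$. Its values lie in $B_{k-1}$, so $\ell jf\in[B_{k-1}]$ for every $f$ in $K$. The map $f\mapsto f-\ell jf$ on $K$ vanishes on $K_0$, because $\ell j$ is the identity on $[D_{k-1}]$. By the claim and Lemma \ref{Degree}, this map has values in $B_{k-1}$. Hence every $f$ in $K$ lies in $[B_{k-1}]$, and so in $K_0$.
\end{proof}

We now return to the group $G$. Let $\cO(U)$ be the space of functions on $U$ of degree at most $c$. By the choice of $c$, it separates the points of $U$. We regard $\cO$ as a finite subfunctor of $C_c$, through $\psi\mapsto\psi(e_1)$. Each $g\in G$ defines a morphism
$$j_g:\cO\to B,\qquad j_g(f)(\psi)=f(\psi(g)).$$
We denote its image by $\cO_g$.

\begin{lemma}\label{Points}
Every morphism $j:\cO\to B$ is $j_g$ for a unique $g\in G$. If $j$ has values in $C$, then $g\in F$. Distinct elements of $G$ are separated by some $\psi\in\Psi(F_c)$.
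\end{lemma}
\begin{proof}
Distinct elements of $F$ give distinct maps $\cO\to C$, and these differ at $F_c$ by Lemma \ref{Functors}. With \L o\'s' theorem, this proves the last statement and uniqueness.

By Lemma \ref{Yoneda}, $j$ is given by functionals $b_i\in\cO(F_{n_i})^*=\Fp F_{n_i}/\aug^{c+1}$. If $j$ has values in $C$, then one functional suffices. Since $j$ is a morphism, almost all the $b_i$ have the following property: the image under every homomorphism $F_{n_i}\to F_c$ is the class of a group element. We show that any $b\in\Fp F_n/\aug^{c+1}$ with this property is itself the class of a group element.

Clearly $b\equiv1$ modulo $\aug$. Suppose that $b$ is congruent to a group element modulo $\aug^k$, where $k\leq c$. Multiplying by the inverse of that element, we may assume that $b-1\in\aug^k$. The classes of the elements $h-1$, for $h\in\Delta_k(U)$, form a subspace of $\aug^k/\aug^{k+1}$. Let $Q(U)$ be the quotient by this subspace. The class of $b-1$ in $Q(F_n)$ is killed by every homomorphism to $F_c$. The dual functor $Q^*$ is a subquotient of $\cO$, so it is generated by $Q^*(F_c)$. Hence the class of $b-1$ is zero, and $b$ is congruent to a group element modulo $\aug^{k+1}$.
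\end{proof}

Let $j:D\to B$ be a morphism. If $\cO_g\subseteq D$, we define $j(g)\in G$ by $j_{j(g)}=j\circ j_g$. For a finite tuple $\bar g$ of such elements and any $U$,
\begin{equation}\label{Values}
\{\psi(j\bar g):\psi\in\Psi(U)\}\subseteq\{\psi(\bar g):\psi\in\Psi(U)\},
\end{equation}
with equality when $j$ is an embedding. So, by Lemma \ref{Points}, morphisms preserve equations, and embeddings also preserve inequations.

\begin{proposition}\label{Elem}
Let $M$ be closed and let $j:M\to B$ be an embedding. Then $g\mapsto j(g)$ is a partial elementary map of $G$, defined on $\{g:\cO_g\subseteq M\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{Hull}, every finite subfunctor of $M$ lies in a finite closed subfunctor of $M$. So it is enough to show that the embeddings of finite closed functors induce a back-and-forth system on $G$. They preserve quantifier free formulas. Given such an embedding on $D$ and an element $g\in G$, Lemma \ref{Hull} gives a finite closed $D'\supseteq D+\cO_g$, and Lemma \ref{Extend} extends the embedding to $D'$. By Lemma \ref{Image}, the same can be done for the inverse embedding.
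\end{proof}

\begin{theorem}\label{Omega}
If $\V$ is a nilpotent $p$-variety, then $T_\V$ is $\omega$-stable.
\end{theorem}
\begin{proof}
The group $G$ is $\aleph_1$-saturated. So it is enough to show that it realizes only countably many $1$-types over each countable $X\subseteq G$. By Lemma \ref{Hull}, there is a countable closed $N$ containing $\cO_x$ for all $x\in X$.

For $g\in G$, choose a finite $E\supseteq\cO_g$ such that $M=N+E$ is closed. Choose $d\geq c$ with $E\subseteq B_d$, and a basis $\bar f$ of $E(F_d)$. We attach the following data to $g$:
\begin{itemize}
\item[(a)] the number $d$, and the matrices, in the basis $\bar f$, of the action of $\End(F_d)$ on $E(F_d)$ and of $j_g:\cO(F_d)\to E(F_d)$;
\item[(b)] the polynomial relations of $\bar f$ over $[N](F_d)$.
\end{itemize}

\noindent
\textit{Claim I.} There are only countably many possibilities for the data.\\
\textit{Proof.} This is clear for (a). A coordinate system of $N(F_d)$ extends to one of $M(F_d)$ by adding a finite tuple $\bar z$. Write $\bar f$ as a function of $\bar z$ and finitely many members of $N(F_d)$. By Lemma \ref{Coord}, this expression determines (b), and there are countably many such expressions.

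\medskip\noindent
\textit{Claim II.} If $g$ and $g'$ have the same data, then $tp(g/X)=tp(g'/X)$.\\
\textit{Proof.} Let $E',M',\bar f'$ be the objects chosen for $g'$. By (a) and Lemma \ref{Functors}, $\bar f\mapsto\bar f'$ extends to an isomorphism of functors $E\to E'$ which carries $j_g$ to $j_{g'}$. By (b), it is the identity on $(N\cap E)(F_d)$, and hence on $N\cap E$. The same holds for its inverse. So we get an isomorphism of functors $j:M\to M'$ which is the identity on $N$. It preserves degrees, and by (b) it preserves all polynomial relations at $F_d$, in both directions.

We check that, for each $k$, the map $j$ sends $M\cap R_k$ onto $M'\cap R_k$, and that each $f$ in $M\cap R_k$ can be written as $f=\Gamma(\bar h)$, with $\bar h$ in $M_{k-1}$ and $jf=\Gamma(j\bar h)$. If $k>d$, this follows from $M\cap R_k=(N\cap R_k)+E$ and the closedness of $N$. If $k\leq d$, then $M\cap R_k$ is generated by its value at $F_d$. That value consists of the members of $M_k(F_d)$ which are functions of $M_{k-1}(F_d)$, and likewise for $M'$. So both statements hold at $F_d$, and they are preserved by pullbacks and sums.

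It follows that $j$ carries a coordinate system of $M(U)$ to one of $M'(U)$. This bijection extends to an isomorphism $[M](U)\to[M'](U)$, which agrees with $j$ on $M_k(U)$ by induction on $k$. Thus $j$ is an embedding. It fixes $X$ and sends $g$ to $g'$, so Proposition \ref{Elem} proves the claim.

\medskip
The two claims give the theorem.
\end{proof}

\section{Homogeneity}\label{Homog}
It remains to show that a sequence like the one in section \ref{Neg} cannot exist when $\V$ is nilpotent of finite exponent. For the next two lemmas we keep the assumptions and notation of section \ref{Stab}.

\begin{lemma}\label{Retract}
Let $H$ be a countable group with $F\leq H\leq G$. Then there is a retraction $\rho:H\to F$ which sends $H\cap\Phi(F)^\uf$ into $\Phi(F)$.
\end{lemma}
\begin{proof}
By Lemma \ref{Hull}, there is an increasing chain of closed functors $C+E_n$, with each $E_n$ finite, whose union contains $\cO_h$ for all $h\in H$. By Lemma \ref{Extend}(i), the identity of $C$ extends to a morphism $j$ from this union to $C$. Put $\rho(h)=j(h)$. This is a homomorphism fixing $F$, and its values lie in $F$ by Lemma \ref{Points}. Finally, $h\in\Phi(F)^\uf$ iff $\psi(h)\in\Phi(F_1)$ for all $\psi\in\Psi(F_1)$, and this condition is preserved by (\ref{Values}).
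\end{proof}

For a finite tuple $\bar a$ in $F$, choose a free factor $A(\bar a)$ of least rank containing it. Let $S(\bar a)$ be its image in $\bar F$.

\begin{lemma}\label{Support}
Let $\varphi,\varphi'$ be endomorphisms of $F$ with $\varphi(\bar a)=\bar b$ and $\varphi'(\bar b)=\bar a$. Then $\bar\varphi$ maps $S(\bar a)$ bijectively onto $S(\bar b)$. In particular, $S(\bar a)$ lies in the image of every free factor containing $\bar a$.
\end{lemma}
\begin{proof}
Let $r,r'$ be retractions onto $A(\bar a),A(\bar b)$. The endomorphism $r\varphi'r'\varphi$ of the finite group $A(\bar a)$ has an idempotent power. The image of that power is a free factor containing $\bar a$, so it is all of $A(\bar a)$. Hence $\bar r'\bar\varphi$ is injective on $S(\bar a)$.

By Fact \ref{Frattini}, $\bar r'$ can be any projection onto $S(\bar b)$. Every vector outside $S(\bar b)$ is killed by some such projection, so $\bar\varphi$ embeds $S(\bar a)$ in $S(\bar b)$. By symmetry the two spaces have the same dimension. For the last statement, take $\bar b=\bar a$, and let $\varphi$ be a retraction onto the given free factor.
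\end{proof}

\begin{proposition}\label{Aut}
Let $\V$ be nilpotent of finite exponent. Let $L$ be the free product of a free group $P$ and a free group of infinite rank. If two countable tuples $\bar a,\bar b$ in $P$ satisfy the same positive existential formulas in $L$, then an automorphism of $L$ sends $\bar a$ to $\bar b$.
\end{proposition}
\begin{proof}
The projections of $L$ onto its Sylow subgroups are power maps, and positive existential formulas pass to retracts. So, by Fact \ref{Frattini}, we may assume that $\V$ is a nilpotent $p$-variety. Passing to a suitable countable free factor, we may also assume that $L=F$.

Let $\bar a_n,\bar b_n$ be the initial segments of length $n$. Writing them as words in the basis and using the hypothesis, we find endomorphisms $\varphi_n,\varphi_n'$ with $\varphi_n(\bar a_n)=\bar b_n$ and $\varphi'_n(\bar b_n)=\bar a_n$. By Lemma \ref{Support}, the finite spaces $S(\bar a_m)$ increase with $m$, as do the $S(\bar b_m)$, and $\bar\varphi_n$ maps $S(\bar a_m)$ onto $S(\bar b_m)$ for $m\leq n$. By K\"onig's lemma, after passing to a subsequence of the $\varphi_n$, there is an isomorphism
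$$s:\bigcup_mS(\bar a_m)\to\bigcup_mS(\bar b_m)$$
which agrees with $\bar\varphi_n$ on $S(\bar a_n)$ for every $n$. Both unions lie in $\bar P$, so they have infinite codimension, and $s$ extends to an automorphism of $\bar F$. Extend a basis of $A(\bar a_n)$ to a basis of $F$, and redefine $\varphi_n$ on the new members so that $\bar\varphi_n=s$.

The sequence $(\varphi_n)$ defines a homomorphism $\varphi:F\to G$ with $\varphi(\bar a)=\bar b$. Let $\rho$ be the retraction of $\langle F,\varphi(F)\rangle$ given by Lemma \ref{Retract}, and put $\sigma=\rho\varphi$. Then $\sigma(\bar a)=\bar b$. If $x\in F$, and $x'\in F$ lifts $s(\bar x)$, then $\varphi(x)x'^{-1}\in\Phi(F)^\uf$. Thus $\bar\sigma=s$, and $\sigma$ is an automorphism by Fact \ref{Frattini}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{Main}]
If (i) fails, then Propositions \ref{NotSuper} and \ref{CPn} show that (ii)--(v) all fail, and that $\mathrm{CP}_n$ holds for every $n$.

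Suppose that (i) holds. A finite direct product of $\omega$-stable groups is $\omega$-stable, so Fact \ref{Frattini} and Theorem \ref{Omega} give (ii) and (iii). If $\kappa$ is uncountable, then any two countable tuples of $F_\kappa$ lie in a countable free factor. So Proposition \ref{Aut} gives (iv), for every such $\kappa$.

Finally, let $H\leq P\leq L=P*F_\omega$ satisfy the first condition of $\mathrm{CP}_1$. The group $P$ is infinite and $\V$ is locally finite, so $P$ has rank $\omega$. Every finite part of the given basis of $H$ extends to a basis of $L$, so this basis has the same type in $L$ as a basis of $P$. By Proposition \ref{Aut}, an automorphism of $L$ carries $P$ onto $H$. Hence $H$ is a free factor of $L$, which proves (v).
\end{proof}

\end{document}
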